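\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Inversion of the V-line and polyhedral cone transforms by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The paper gives a short proof of the inversion formulae of Ambartsoumian and Latifi Jebelli for the weighted V-line transform (VLT) in the plane and the conical Radon transform (CRT) over polyhedral cones in $\mathbb{R}^n$. Each of these transforms is a directional derivative of the integral over the solid cone, and the weights are the coordinates of the direction. One application of the chain rule therefore replaces the geometric decompositions of the original proof. The argument covers all dimensions and weights of either sign, and it keeps the original hypotheses on the function. We also show that the accompanying range description needs one more condition, and we prove the corrected statement without the Carath\'eodory and Radon--Nikodym theorems.
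\end{abstract}


\section{Introduction}

A V-line is a pair of rays with a common vertex, and the V-line transform (VLT) records the integrals of a function over such pairs. Its counterpart in $\mathbb{R}^n$, the conical Radon transform (CRT), integrates over the boundary of a cone. In this article the cones are polyhedral, the directions of their edges are fixed, and the vertex is arbitrary.

The VLT comes from single scattering tomography. A photon that scatters once travels along a V-line, so the measured intensities carry information about V-line integrals of the attenuation coefficient. Subtracting the readings of two detectors gives the two rays opposite signs, and energy dependent attenuation gives them unequal weights \cite{FMS, KK13, KK15}. The monograph \cite{Amb} describes these models.

The transform was first inverted by Florescu, Markel and Schotland \cite{FMS}, and further formulae followed in \cite{GA, KK13, Sherson}. Ambartsoumian and Latifi Jebelli \cite{AL} proved the general result that concerns us here. They showed that integration of the data along one suitable ray yields the integral $F$ of the unknown function $f$ over the solid cone. One then recovers $f$ from $F$ by a mixed derivative if $f\in C_c$, and by a limit of finite differences if $f\in L^1$. Their proof cuts the cone into wedges and sweeps each wedge by translates of a face, using their Moving Sections Lemma. The weighted case needs a trigonometric construction of the ray, and the wedges are added or subtracted according to the signs of the weights. The CRT is treated separately.

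Other derivations are known in the plane for more restricted functions. One can use the Fourier transform \cite{WO, MTI}, or reduce the problem to the ordinary Radon transform \cite{AL2}. The shortest method differentiates the data along both rays and solves the resulting transport equation for $f$ (see \cite{KK13} and \cite{AMZ}). That equation contains a derivative of $f$, and its solution does not by itself give the formula for $F$ or the statements for $C_c$ and $L^1$.

In this article we use a transport equation for $F$ in place of the one for $f$. Up to constants, the partial derivatives of $F$ along the edges of the cone are the integrals of $f$ over its faces. Hence \emph{a weighted sum of face integrals is a directional derivative of $F$}, and integrating it along that direction returns $F$. The cone is not decomposed, no angles are constructed, and there are no cases. No derivative of $f$ occurs, and the identity extends from $C_c$ to $L^1$ by continuity.

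The rest of the article is organized as follows. Section \ref{sec:cone} contains the whole proof of the inversion theorem. In Section \ref{sec:vlt} we read off the formulae for the VLT and discuss its range. In Section \ref{sec:crt} we read off the formulae for the CRT. Section \ref{sec:remarks} lists some additional remarks, including the steps that are borrowed from earlier work, and Section \ref{sec:sum} is a summary. A lemma needed only for the range description is proved in Section \ref{sec:app}. Statements of \cite{AL} are numbered as in its arXiv version, and none of them is used in our proofs.


\section{Cone Integration and Differentiation}\label{sec:cone}

Besides elementary calculus and Fubini's theorem, this section uses two classical facts \cite[Chapters 3 and 7]{Rudin}. The space $C_c(\mathbb{R}^n)$ of compactly supported continuous functions is dense in $L^1(\mathbb{R}^n)$. The averages of $f\in L^1(\mathbb{R}^n)$ over cubes centered at $x$ and shrinking to $x$ tend to $f(x)$ for almost every $x$ (the Lebesgue Differentiation Theorem).

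\subsection{Cones, Faces and Boxes}

Fix a basis $u_1,\dots,u_n$ of $\mathbb{R}^n$ and work in the coordinates $x=\sum x_iu_i$. Thus $dy=dy_1\cdots dy_n$, and $\partial_i$ is the derivative in the direction $u_i$. The cone generated by the basis at the vertex $x$ is
\[
C(x)=\{y:\ y_i\ge x_i \text{ for all } i\}.
\]
For $I\subset\{1,\dots,n\}$ put
\[
X_If(x)=\int_{[0,\infty)^I} f\Big(x+\sum_{i\in I}s_iu_i\Big)\,ds,\qquad X_\varnothing f=f.
\]
We write $Gf$ when $I$ contains all the indices, and $S_if$ when it contains all except $i$. So $Gf(x)$ is the integral of $f$ over $C(x)$, and $S_if(x)$ is its integral over the $i$-th face of $C(x)$.

\begin{definition}
For a vector $a=\sum a_iu_i$, the weighted face transform of $f$ is
\[
W_af=a_1S_1f+\dots+a_nS_nf,
\]
where the terms with $a_i=0$ are omitted.
\end{definition}

A \emph{box} is a set $P=[p,q)=\{y:\ p_i\le y_i<q_i \text{ for all } i\}$ with $p_i<q_i$. For a function $\Phi$ on $\mathbb{R}^n$ let
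\[
\Delta_P\Phi=\sum_{z}(-1)^{m(z)}\,\Phi(z),
\]
where $z$ runs over the $2^n$ vertices of $P$ and $m(z)$ is the number of indices with $z_i=q_i$. We denote by $P_h(x)$ the box centered at $x$ with $q_i-p_i=h$ for all $i$.

\subsection{The Inversion Theorem}

\begin{theorem}\label{th:main}
Let $f\in L^1(\mathbb{R}^n)$, and let $a$ have at least one positive coordinate.
\begin{enumerate}
\item[(a)] For every $x$, the function $t\mapsto W_af(x+ta)$ is defined almost everywhere and integrable on $(0,\infty)$, and
\begin{equation}\label{eq:main}
Gf(x)=\int_0^\infty W_af(x+ta)\,dt.
\end{equation}
\item[(b)] If $f\in C_c(\mathbb{R}^n)$, then $f=(-1)^n\,\partial_1\cdots\partial_n\,Gf$ at every point.
\item[(c)] For almost every $x$ we have $f(x)=\lim\limits_{h\to0^+}h^{-n}\,\Delta_{P_h(x)}Gf$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} First let $f\in C_c$. Each $X_If$ is continuous, since locally in $x$ it is an integral of a continuous function over a fixed compact set. For $i\in I$ we have $X_If(x+hu_i)=\int_h^\infty X_{I\setminus\{i\}}f(x+su_i)\,ds$, so
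\begin{equation}\label{eq:rule}
\partial_iX_If=-X_{I\setminus\{i\}}f.
\end{equation}
Applied $n$ times, this rule gives (b). Applied once, it shows that $Gf$ has the continuous partial derivatives $-S_if$. By the chain rule,
\begin{equation}\label{eq:chain}
\frac{d}{dt}\,Gf(x+ta)=-W_af(x+ta).
\end{equation}
One coordinate of $x+ta$ tends to $+\infty$, so $Gf(x+ta)=0$ for large $t$. Integrating (\ref{eq:chain}) gives (\ref{eq:main}).

Now let $f\in L^1$ and fix $x$. The integral $S_if(x+ta)$ is taken over a part of the hyperplane $y_i=x_i+ta_i$. If $a_i\ne0$, then $|a_i|\,dt=|dy_i|$, and Fubini's theorem shows that this integral exists for almost every $t$, with
\[
\int_0^\infty |a_iS_if(x+ta)|\,dt\le\int_{\mathbb{R}^n}|f|\,dy.
\]
Thus both sides of (\ref{eq:main}) are bounded linear functionals of $f\in L^1$. They agree on the dense subspace $C_c$, which proves (a).

Finally, let $H$ be the indicator function of $[0,\infty)$. The indicator of $C(x)$ is $\prod_iH(y_i-x_i)$, and that of $P=[p,q)$ is $\prod_i\big(H(y_i-p_i)-H(y_i-q_i)\big)$. Expanding the last product and integrating against $f$, we get
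\begin{equation}\label{eq:box}
\int_Pf\,dy=\Delta_P\,Gf.
\end{equation}
So (c) is the Lebesgue Differentiation Theorem. $\hfill\blacksquare$

\begin{remark}
Since $W_{-a}=-W_a$, the theorem inverts $W_a$ for every $a\ne0$.
\end{remark}


\section{V-Line Transforms}\label{sec:vlt}

Let $u,v$ be linearly independent unit vectors in $\mathbb{R}^2$, and let $2\beta$ be the angle between them.

\begin{definition}
For constants $c_v>0$ and $c_u\in\mathbb{R}$, the weighted VLT of $f$ is
\[
T_wf(x)=c_v\int_0^\infty f(x+sv)\,ds+c_u\int_0^\infty f(x+su)\,ds.
\]
The ordinary VLT has $c_u=c_v=1$, and the signed VLT has $c_v=-c_u=1$.
\end{definition}

\subsection{Inversion of the Weighted VLT}

Let $F(x)$ be the integral of $f$, with respect to Euclidean area, over the cone generated by $u,v$ at $x$.

\begin{corollary}\label{cor:vlt}
Put $a=c_vu+c_uv$ and $\widetilde\alpha=a/\|a\|$. If $f\in L^1(\mathbb{R}^2)$, then
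\begin{equation}\label{eq:vltF}
F(x)=\frac{\sin(2\beta)}{\|a\|}\int_0^\infty T_wf(x+t\widetilde\alpha)\,dt
\end{equation}
for every $x$, and
\[
f(x)=\lim_{h\to0^+}\frac{1}{h^2\sin(2\beta)}\sum_{\sigma,\tau=\pm1}\sigma\tau\,F\Big(x+\frac{\sigma h}{2}u+\frac{\tau h}{2}v\Big)
\]
for almost every $x$. If $f\in C_c(\mathbb{R}^2)$, then for every $x$
\[
f(x)=\frac{1}{\|a\|}\,\frac{\partial}{\partial u}\frac{\partial}{\partial v}\int_0^\infty T_wf(x+t\widetilde\alpha)\,dt.
\]
\end{corollary}

\noindent\textbf{Proof.} With $u_1=u$ and $u_2=v$ we have $T_w=W_a$ and $F=\sin(2\beta)\,Gf$. Apply Theorem \ref{th:main} and rescale $t$ by $\|a\|$. $\hfill\blacksquare$\\

The constant in (\ref{eq:vltF}) is $\sin\beta$ for the ordinary VLT and $\cos\beta$ for the signed VLT, because $\|u+v\|=2\cos\beta$ and $\|u-v\|=2\sin\beta$. In general it equals $|\det(v,\widetilde\alpha)|/c_v=\sin\beta_1/c_v$, where $\beta_1$ is the angle between $v$ and $\widetilde\alpha$. Hence Corollary \ref{cor:vlt} contains Theorems 5--8 and Corollary 2 of \cite{AL}.

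\subsection{The Range}\label{sec:range}

The range of the VLT on nonnegative integrable functions is described in \cite{AL} through the following two properties. We state them in any dimension, with $e=u_1+\dots+u_n$ and $|P|=\int_Pdy$.

\begin{definition}
A function $\Phi:\mathbb{R}^n\to\mathbb{R}$ is P-cumulative if $\Delta_P\Phi\ge0$ for all boxes $P$, and $\Phi(te)$ tends to $0$ as $t\to+\infty$ and to a finite limit as $t\to-\infty$. It is absolutely continuous if for each $\varepsilon>0$ there is a $\delta>0$ such that $\sum|\Delta_{P_j}\Phi|<\varepsilon$ for all finite families of disjoint boxes with $\sum|P_j|<\delta$.
\end{definition}

Theorems 11 and 12 of \cite{AL} assert that $g$ is the VLT of a nonnegative integrable function exactly when
\begin{equation}\label{eq:Phi}
\Phi(x)=\int_0^\infty g(x+ta)\,dt
\end{equation}
has these two properties. In this form the assertion is false. Take $g(x)=\varphi(x_1)$, where $\varphi\in C_c(\mathbb{R})$ is nonnegative and not identically zero. Then $\Phi(x)=c_v^{-1}\int_{x_1}^\infty\varphi$ does not depend on $x_2$, so every $\Delta_P\Phi$ vanishes and both properties hold. Suppose that $g=T_wf$ almost everywhere for some $f\in L^1$. By (\ref{eq:main}) and Fubini's theorem $\Phi=Gf$ almost everywhere, and hence everywhere, as both functions are continuous. This is impossible, because $Gf(x+tv)\to0$ as $t\to+\infty$.

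Decay along the edges of the cone is the only missing condition.

\begin{theorem}\label{th:range} (Range Description)
Let $a\in\mathbb{R}^n$ have a positive coordinate, and let $g$ be a function for which the integral (\ref{eq:Phi}) converges absolutely for every $x$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a nonnegative $f\in L^1(\mathbb{R}^n)$ such that $g=W_af$ almost everywhere on each line parallel to $a$.
\item[(ii)] $\Phi$ is P-cumulative and absolutely continuous, and $\Phi(x+tu_i)\to0$ as $t\to+\infty$ for all $x$ and $i$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Assume (i). Then $\Phi=Gf$ by (\ref{eq:main}), and $\Delta_P\Phi=\int_Pf\,dy$ by (\ref{eq:box}). So (ii) follows from the absolute continuity of the integral and dominated convergence.

Assume (ii). Lemma \ref{lem:density} in Section \ref{sec:app} gives a locally integrable $f\ge0$ with $\Delta_P\Phi=\int_Pf\,dy$ for all boxes. Take $P=[x,q)$ and send $q_1,\dots,q_n$ to $+\infty$ one after another. By the decay condition all vertices except $x$ drop out of $\Delta_P\Phi$, and monotone convergence gives $\Phi(x)=Gf(x)$. Putting $x=te$ and letting $t\to-\infty$, we see that $f\in L^1$. Now (\ref{eq:main}) gives
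\[
\int_s^\infty (g-W_af)(x+ta)\,dt=0\qquad\text{for all } x \text{ and } s,
\]
and differentiation in $s$ yields (i). $\hfill\blacksquare$

\begin{remark}
By Theorem \ref{th:main}(a), the convergence assumption holds for every $g$ of the form $W_af$ with $f\in L^1$. If a measurable $g$ is given only up to a null set, the criterion is that some representative of $g$ satisfies this assumption and (ii).
\end{remark}


\section{The Conical Radon Transform in $\mathbb{R}^n$}\label{sec:crt}

Let $u_1,\dots,u_n$ be a basis of unit vectors, and let $C_i(x)$ be the face of $C(x)$ that does not contain the edge along $u_i$.

\begin{definition}
For real constants $c_1,\dots,c_n$, at least one of them positive, the weighted CRT of $f$ is
\[
T_wf(x)=\sum_{i=1}^nc_i\int_{C_i(x)}f\,dS,
\]
where $dS$ is the Euclidean surface measure. The ordinary CRT has all $c_i=1$.
\end{definition}

Put $V=|\det(u_1,\dots,u_n)|$, and let $V_i$ be the $(n-1)$-dimensional volume of the parallelepiped spanned by the $u_j$ with $j\ne i$. As before, $F(x)$ denotes the integral of $f$ over $C(x)$ with respect to Euclidean volume.

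\begin{corollary}\label{cor:crt}
Put $a=\sum c_iV_iu_i$ and $\alpha=a/\|a\|$. If $f\in L^1(\mathbb{R}^n)$, then
\begin{equation}\label{eq:crtF}
F(x)=\frac{V}{\|a\|}\int_0^\infty T_wf(x+t\alpha)\,dt
\end{equation}
for every $x$, and $f(x)=\lim_{h\to0^+}(Vh^n)^{-1}\Delta_{P_h(x)}F$ for almost every $x$. If $f\in C_c(\mathbb{R}^n)$, then $f=(-1)^nV^{-1}\partial_1\cdots\partial_nF$ everywhere.
\end{corollary}

\noindent\textbf{Proof.} We have $F=V\,Gf$ and $\int_{C_i(x)}f\,dS=V_i\,S_if(x)$, so $T_w=W_a$. Apply Theorem \ref{th:main} and rescale $t$ by $\|a\|$. $\hfill\blacksquare$\\

To compare this with \cite{AL}, let all $c_i=1$ and let $\eta_i$ be the inner unit normal to the $i$-th face. Then $\langle a,\eta_i\rangle=V_i\langle u_i,\eta_i\rangle=V$. So $\alpha$ is the axis that makes equal angles with all the faces, the constant in (\ref{eq:crtF}) is $\langle\alpha,\eta_1\rangle$, and (\ref{eq:crtF}) is Theorem 15 of \cite{AL}. The other two formulae, written with $v_i=-u_i$, are its Theorems 3 and 4. The latter is called there the Cone Differentiation Theorem.


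\section{Additional Remarks}\label{sec:remarks}

\begin{enumerate}
\item {\bf Borrowed Steps.} The inversion formulae are due to \cite{AL} and the works preceding it. The weighted case in $\mathbb{R}^n$ is mentioned in \cite{AL} without a formula. Rule (\ref{eq:rule}) is the standard inversion of the divergent beam transform (e.g. see \cite{Sherson, AMZ}). Our proofs of parts (b) and (c) of Theorem \ref{th:main} are condensed forms of arguments in \cite{AL}, so the simplification lies in part (a) and in having a single proof for all the transforms. For the ordinary VLT, a version of (\ref{eq:chain}) appears as Lemma 2 of \cite{AL}. There it is deduced from the Moving Sections Lemma and is used only for the range. Here it is obtained directly and gives the inversion.

\item {\bf Local Data.} Let $f\in C_c$ and fix $\tau>0$. Subtracting (\ref{eq:main}) at $x+\tau a$ from (\ref{eq:main}) at $x$ and applying part (b), we get
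\[
f(x)-f(x+\tau a)=(-1)^n\,\partial_1\cdots\partial_n\int_0^\tau W_af(x+ta)\,dt.
\]
Letting $x+\tau a$ approach the boundary of a bounded convex domain gives Theorem 9 of \cite{AL}.

\item {\bf Variable Weights.} The chain rule does not require $a$ to be constant. Let $a(x)$ be a bounded Lipschitz vector field with $\inf a_1>0$, and let $\gamma$ be its integral curve starting at $x$. For $f\in C_c$, the derivative of $Gf(\gamma(t))$ is $-\sum a_i(\gamma(t))\,S_if(\gamma(t))$, and $Gf(\gamma(t))=0$ for large $t$. Hence $Gf(x)$ is the integral of the data $\sum a_iS_if$ along $\gamma$, and part (b) recovers $f$.
\end{enumerate}


\section{Summary}\label{sec:sum}

The VLT and the polyhedral CRT, with arbitrary constant weights, are directional derivatives of the cone integral. This observation gave one short proof of their inversion formulae, for continuous compactly supported functions and for integrable functions. We also corrected the range description of \cite{AL} by adding a decay condition, and proved it in every dimension.


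\section{Appendix: Absolute Continuity}\label{sec:app}

The following lemma is classical. It is usually proved, as in \cite{AL}, by constructing a measure and taking its Radon--Nikodym derivative. We obtain the density directly, by the familiar dyadic martingale construction. The use of a monotone quantity to prove convergence is in the spirit of \cite{Bradley}.

\begin{lemma}\label{lem:density}
Let $\Phi$ be absolutely continuous, with $\nu(P):=\Delta_P\Phi\ge0$ for all boxes $P$. Then there is a locally integrable $f\ge0$ such that $\nu(P)=\int_Pf\,dy$ for all boxes $P$.
\end{lemma}

\noindent\textbf{Proof.} When a box is cut by a coordinate hyperplane, the terms at the new vertices cancel. So $\nu$ is additive over grid subdivisions and, being nonnegative, it is monotone.

Fix a unit cube $Q$ with integer vertices. Define $f_k=\nu(D)/|D|$ on each dyadic cube $D\subset Q$ of side $2^{-k}$, and put
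\[
w_k=1+f_k,\qquad b_k=\int_Q\frac{dy}{w_k},\qquad N=\int_Qw_k\,dy=1+\nu(Q).
\]
Let $l\ge k$. On each cube of side $2^{-k}$ the function $w_k$ is the average of $w_l$. Hence $\int_Qw_l/w_k^2\,dy=b_k$, and expanding the square gives
\[
\int_Q\frac{(w_l-w_k)^2}{w_k^2\,w_l}\,dy=b_l-b_k.
\]
Thus $b_k$ is nondecreasing. It converges, because $b_k\le1$.

Given $\varepsilon>0$, take $\delta$ from the definition of absolute continuity and fix $M>N/\delta$. The set $E=\{w_k>M\}$ is a union of cubes of side $2^{-k}$ with total volume at most $N/M<\delta$, so $\int_Ef_l\,dy=\int_Ef_k\,dy<\varepsilon$. Using the Cauchy--Schwarz inequality on $Q\setminus E$, where $w_k\le M$, we get
\[
\int_Q|f_l-f_k|\,dy\le2\varepsilon+M\sqrt{N(b_l-b_k)}.
\]
Therefore $f_k$ is a Cauchy sequence in $L^1(Q)$. Its limit $f\ge0$ satisfies $\int_Df\,dy=\nu(D)$ for all dyadic cubes $D\subset Q$.

Doing this for every $Q$, we obtain $\nu(P)=\int_Pf\,dy$ for all boxes with dyadic rational vertices. Any box lies between two such boxes whose difference has arbitrarily small volume, and the monotonicity of $\nu$ finishes the proof. $\hfill\blacksquare$


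\end{document}
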